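\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Supp}{Supp}
\allowdisplaybreaks

\begin{document}
\title{An elementary proof of global well-posedness for the axisymmetric
Boussinesq system with horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miao and Zheng proved that the three-dimensional Boussinesq system with
horizontal viscosity and no diffusion is globally well posed for axisymmetric
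data without swirl, when the support of the initial density avoids the axis and
is vertically bounded. We give a short proof of their theorem by energy
estimates and elementary inequalities. It uses no Littlewood--Paley theory, no
Calder\'on--Zygmund estimate and no smoothing estimate for the heat flow. The
main point is that $\nabla u$ is controlled by the vorticity and the gradient of
the vertical velocity, and that one-dimensional arguments bound both of them by
the square root of the logarithm of a higher norm. The proof gives slightly
more than the original theorem: the support need only lie at a positive distance
from the axis, and $\nabla u\in L^2_{\loc}(\RR^+;L^\infty)$.
\end{abstract}

\section{Introduction}

The Boussinesq equations
\begin{equation*}
\partial_tu+u\cdot\nabla u-\kappa\Delta u+\nabla\Pi=\rho e_n,\qquad
\partial_t\rho+u\cdot\nabla\rho-\nu\Delta\rho=0,\qquad \dv u=0
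\end{equation*}
describe an incompressible fluid in $\RR^n$ with velocity $u$ and pressure
$\Pi$, driven by the buoyancy of a density $\rho$. They are a basic model for
geophysical flows, in which the horizontal viscosity often dominates the
vertical one \cite{Ped}.

In the plane, global regularity for $\kappa>0$ and $\nu=0$ is due to Chae
\cite{Chae} and to Hou and Li \cite{HL}. Danchin and Paicu \cite{DP} showed that
horizontal viscosity suffices. Larios, Lunasin and Titi \cite{LLT} improved the
uniqueness part of that result, and Paicu and Zhu \cite{PZ} obtained a Lipschitz
bound for the velocity.

In three dimensions, axisymmetric flows without swirl are the classical setting
for large data, going back to Ladyzhenskaya \cite{Lad} and to Ukhovskii and
Yudovich \cite{UY}. For $\kappa>0$ and $\nu=0$, Abidi, Hmidi and Keraani
\cite{AHK} proved global well-posedness when the density is supported away from
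the axis, and Hmidi and Rousset \cite{HR} removed the condition on the support.
The system in which both viscosity and diffusion are horizontal was treated by
Miao and Zheng \cite{MZ1}, and for rougher data by Dreyfuss and Houamed
\cite{DH}.

This paper concerns the case of horizontal viscosity and no diffusion,
\begin{equation}\label{HBS}\tag{HBS}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla\Pi=\rho e_3,
\qquad (t,x)\in\RR^+\times\RR^3,\\
\partial_t\rho+u\cdot\nabla\rho=0,\\
\dv u=0,\\
(u,\rho)|_{t=0}=(u_0,\rho_0),
\end{array}\right.
\end{equation}
where $\Delta_h=\partial_1^2+\partial_2^2$ and the viscosity has been scaled to
$1$. Its global well-posedness for axisymmetric data is a theorem of Miao and
Zheng \cite{MZ}, and theirs is the only proof we know of.

We write $x=(x_h,z)$, $r=|x_h|$ and $\nabla_h=(\partial_1,\partial_2)$. A
function is axisymmetric if it depends only on $(r,z)$. An axisymmetric vector
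field will always be without swirl: $u=u_r(r,z)e_r+u_z(r,z)e_z$. Its vorticity
is $\omega=\omega_\theta e_\theta$ with
$\omega_\theta=\partial_zu_r-\partial_ru_z$. Set
\[
f:=\frac{u_r}{r},\qquad \Gamma:=\frac{\omega_\theta}{r}.
\]
For an axisymmetric solution of \eqref{HBS} one has the standard equations
\begin{align}
(\partial_t+u\cdot\nabla)\omega-\Delta_h\omega&=f\omega+\curl(\rho e_3),
\label{eq:vec}\\
(\partial_t+u\cdot\nabla)\omega_\theta-\Delta_h\omega_\theta
+\frac{\omega_\theta}{r^2}&=f\omega_\theta-\partial_r\rho,\label{eq:scal}\\
(\partial_t+u\cdot\nabla)\Gamma-\Big(\Delta_h+\frac2r\partial_r\Big)\Gamma
&=-\frac{\partial_r\rho}{r}.\label{eq:Gam}
\end{align}
Note that $\curl(\rho e_3)=(\partial_2\rho,-\partial_1\rho,0)$ contains only
horizontal derivatives.

The difficulty is to show that $u$ is Lipschitz. The proof in \cite{MZ} starts
from a coupled estimate of $\omega$ and $\Gamma$, and then shows that
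$\|\omega\|_{L^p}$ grows at most like $\sqrt p$. The Calder\'on--Zygmund
inequality turns this into the rate $p^{3/2}$ for $\nabla u$, which is too weak.
The lost factor $p$ is recovered by a horizontal Littlewood--Paley analysis of
Duhamel's formula. A logarithmic inequality, anisotropic product laws and a
smoothing estimate in anisotropic Besov spaces complete the argument. We replace
this route by three observations.
\begin{enumerate}
\item \emph{The estimate of $\Gamma$ closes by itself.} We estimate $\rho/r$
from its own transport equation, where the integrability in $z$ is supplied by
$f$ and not by the support of $\rho$. For $D=\|\nabla_h\Gamma\|_{L^2_tL^2}$ this
gives $D^2\le C(1+D^{7/4})$. The estimates of $\omega$ are then linear.
\item \emph{No singular integral is needed.} By symmetry, $\nabla u$ is bounded
by $\omega$ and $\nabla u_z$. The first is estimated by the fundamental theorem
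of calculus in $r$ and in $z$, and the second by a positive kernel. With
\begin{equation}\label{ZH}
Z(t):=\|\nabla u\|_{L^2(0,t;L^\infty)},\qquad
H(t):=\|\nabla_h\partial_z\omega\|_{L^2(0,t;L^2)},
\end{equation}
the outcome is $Z^2\le C\log(e+H)$.
\item \emph{The crudest bound for $H$ is enough.} Since $Z$ is an $L^2$ norm in
time, we may put $\nabla u$ in $L^\infty$ in every nonlinear term. This gives
$\log(e+H)\le C(1+Z)$, and therefore $Z^2\le C(1+Z)$.
\end{enumerate}

Several ingredients come from earlier work. Following the distance from
$\Supp\rho$ to the axis is the idea of \cite{AHK}. The $\sqrt p$ bound for the
vorticity is from \cite{DP,MZ}, and the plan of combining it with a
time-integrated logarithmic inequality is from \cite{MZ}. Lemma \ref{lem:f} is a
variant of estimates for $u_r/r$ in \cite{MZ1,Lei}. In Lemma \ref{lem:log} we
compare an axisymmetric kernel with a planar one, as in \cite{GS}, and split the
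integral in the manner of Brezis and Gallouet \cite{BG}. Uniqueness is proved in
$L^2\times H^{-1}$ as in \cite{MZ}, by the elementary method of \cite{LLT}. All
of these steps are proved below. We take for granted only textbook inequalities
and the classical local theory of smooth solutions, recalled in Lemma
\ref{lem:local}.

We prove the following form of \cite[Theorem 1.1]{MZ}.

\begin{theorem}\label{thm}
Let $u_0\in H^1(\RR^3)$ be an axisymmetric divergence-free vector field with
$\omega_0/r\in L^2$ and $\partial_z\omega_0\in L^2$. Let
$\rho_0\in H^1\cap L^\infty$ be an axisymmetric function whose support lies at a
positive distance from the axis $(Oz)$. Then \eqref{HBS} has a global solution
such that
\begin{gather*}
u\in C(\RR^+;H^1),\qquad \nabla_hu\in L^2_{\loc}(\RR^+;H^1),\qquad
\nabla u\in L^2_{\loc}(\RR^+;L^\infty),\\
\partial_z\omega,\ \frac{\omega_\theta}{r}\in C(\RR^+;L^2),\qquad
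\nabla_h\partial_z\omega,\ \nabla_h\Big(\frac{\omega_\theta}{r}\Big)
\in L^2_{\loc}(\RR^+;L^2),\\
\rho\in C(\RR^+;H^1)\cap L^\infty(\RR^+;L^\infty).
\end{gather*}
It is the only solution, axisymmetric or not, with
\begin{equation}\label{class}
u\in L^\infty_{\loc}(\RR^+;H^1),\qquad \nabla u\in L^1_{\loc}(\RR^+;L^\infty),
\qquad \rho\in L^\infty_{\loc}(\RR^+;L^2\cap L^\infty).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{MZ} it is assumed that $\Supp\rho_0$ does not meet the axis and has a
compact projection on it. Such a closed set is at a positive distance from the
axis, so Theorem \ref{thm} contains the original statement. As in the estimates
of \cite{MZ}, the expression $\nabla_h(\omega/r)$ in that statement refers to
the scalar $\omega_\theta/r$.
\end{remark}

\begin{remark}
The $L^p$ estimates in the arXiv version of \cite{MZ} assume in addition that
$\sup_{p\ge2}p^{-1/2}\|\omega_0\|_{L^p}<\infty$. This does not follow from the
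hypotheses of the theorem: take $\omega_0=a(r)b(z)e_\theta$ with
$a\in L^2\setminus L^3$ supported in $[1,2]$ and $0\neq b\in C_c^\infty$. We do
not need this assumption, because we start the $L^p$ estimate at a suitable
later time (Proposition \ref{prop:lip}).
\end{remark}

Section \ref{sec2} contains inequalities for axisymmetric fields and the
estimate of $\rho/r$. Section \ref{sec3} gives the a priori bounds, and Section
\ref{sec4} deduces Theorem \ref{thm} from them. Two standard lemmas are placed
in the appendix.

\section{Preliminaries}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$, $\|\cdot\|$ for
$\|\cdot\|_2$, and $H^\infty=\bigcap_mH^m(\RR^3)$. In this section
$u\in H^\infty$ is axisymmetric and divergence free, and $C$ is an absolute
constant.

\subsection{Inequalities for axisymmetric fields}

The relations $\dv u=0$ and $\Delta u=-\curl\omega$ read
\begin{equation}\label{ell}
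2f+r\partial_rf=-\partial_zu_z,\qquad
\Big(\Delta+\frac2r\partial_r\Big)f=\partial_z\Gamma,\qquad
-\Delta u_z=2\Gamma+r\partial_r\Gamma=:J.
\end{equation}
Integrating the first and the last in $r$ gives
\begin{equation}\label{avg}
f(x)=-\int_0^1s\,(\partial_zu_z)(sx_h,z)\dd s,\qquad
\Gamma(x)=\int_0^1s\,J(sx_h,z)\dd s .
\end{equation}
Hence $f,\Gamma\in H^\infty$ by Minkowski's inequality, which justifies the
integrations by parts below. From $\partial_\theta u=u_re_\theta$,
$\partial_\theta\omega=-\omega_\theta e_r$ and
$\partial_r\omega_\theta=\Gamma+r\partial_r\Gamma$ we get, pointwise,
\begin{equation}\label{pt}
|f|\le|\nabla_hu|,\qquad
|\nabla_h\omega|^2=|\partial_r\omega_\theta|^2+\Gamma^2,\qquad
|r\partial_r\Gamma|+|J|\le C|\nabla_h\omega| .
\end{equation}
The same relations hold for the field $\partial_zu$.

\begin{lemma}\label{lem:f}
Let $N:=\sup_{r>0}\|f(r,\cdot)\|_{L^2(\RR)}$. Then
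\[
\|f\|_\infty\le C\|\nabla_hu\|^{1/4}\|\nabla_h\Gamma\|^{3/4},\qquad
N\le C\|\nabla_hu\|^{1/2}\|\nabla_h\Gamma\|^{1/2}.
\]
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{ell} by
$\Delta_hf=\partial_r^2f+\partial_rf/r$ and integrate. Since $\partial_rf$
vanishes on the axis,
\[
\|\nabla\nabla_hf\|^2+2\Big\|\frac{\partial_rf}{r}\Big\|^2
=\int\nabla_h\Gamma\cdot\nabla_h\partial_zf\dd x .
\]
Thus $\|\nabla\nabla_hf\|\le\|\nabla_h\Gamma\|$. Also $\|f\|\le\|\nabla_hu\|$ by
\eqref{pt}, and it remains to interpolate. We have
\[
\int_{\RR^3}\frac{\mathrm{d}\xi}{1+|\xi|^2|\xi_h|^2}
=2\pi^2\int_0^\infty\frac{\mathrm{d}a}{\sqrt{1+a^4}}<\infty .
\]
So Fourier inversion and the Cauchy--Schwarz inequality give
$\|g\|_\infty\le C(\|g\|+\|\nabla\nabla_hg\|)$ for all $g\in H^\infty$. Taking
$g(x)=f(\lambda x)$ and optimizing in $\lambda$, we find
$\|f\|_\infty\le C\|f\|^{1/4}\|\nabla\nabla_hf\|^{3/4}$. Finally, Agmon's
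inequality $\|g\|_{L^\infty(\RR^2)}^2\le C\|g\|_{L^2(\RR^2)}
\|\nabla_h^2g\|_{L^2(\RR^2)}$, applied to $f(\cdot,z)$ and integrated in $z$,
gives $N^2\le C\|f\|\|\nabla_h^2f\|$.
\end{proof}

The next lemma is the heart of the proof. For $p\ge2$ let
\[
E_p:=\int_{\RR^3}|\omega|^{p-2}|\nabla_h\omega|^2\dd x,
\]
which is the dissipation in the $L^p$ estimate of the vorticity.

\begin{lemma}\label{lem:log}
For all $p\ge2$ and $\lambda\ge0$,
\begin{align}
\|\nabla u\|_\infty&\le C\big(\|\omega\|_\infty+\|\nabla u_z\|_\infty\big),
\label{a}\\
\|\omega\|_\infty^{(p+2)/2}&\le p^{3/2}E_p^{1/2}\,\|\nabla_h\partial_z\omega\|,
\label{b}\\
\|\nabla u_z\|_\infty^2&\le C\|\nabla_h\omega\|^2+C\|\nabla_h\Gamma\|
\big(\lambda\|\nabla_h\omega\|+e^{-\lambda}\|\nabla_h\partial_z\omega\|\big).
\label{c}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{a}.} In the cylindrical frame, the nonzero entries of
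$\nabla u$ are $\partial_ru_z$, $\partial_zu_z$, $f$,
$\partial_ru_r=-f-\partial_zu_z$ and $\partial_zu_r=\omega_\theta+\partial_ru_z$.
Moreover $\|f\|_\infty\le\|\partial_zu_z\|_\infty$ by \eqref{avg}.

\emph{Proof of \eqref{b}.} If $v\in C^1([0,\infty))$ and $v(0)=0$, then
\[
\sup_r|v|^p\le p\int_0^\infty|v|^{p-1}|v'|\dd r
\le\frac p2\int_0^\infty|v|^{p-2}\Big(|v'|^2+\frac{v^2}{r^2}\Big)r\dd r .
\]
Apply this to $\omega_\theta(\cdot,z)$, and with exponent $2$ to
$\partial_z\omega_\theta(\cdot,z)$. Integrating in $z$ and using \eqref{pt}, we
get
\[
\int_\RR\sup_r|\omega_\theta|^p\dd z\le pE_p,\qquad
\int_\RR\sup_r|\partial_z\omega_\theta|^2\dd z\le\|\nabla_h\partial_z\omega\|^2 .
\]
On each vertical line,
$\sup_z|\omega_\theta|^{(p+2)/2}\le p\int_\RR|\omega_\theta|^{p/2}
|\partial_z\omega_\theta|\dd z$, and \eqref{b} follows by the Cauchy--Schwarz
inequality.

\emph{Proof of \eqref{c}.} Put $k(z)^2:=\int_0^\infty|r\partial_r\Gamma|^2\dd r$.
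Since $\int_0^\infty\Gamma^2\dd r=-2\int_0^\infty\Gamma\,r\partial_r\Gamma\dd r$,
we have $\|\Gamma(\cdot,z)\|_{L^2(\mathrm{d}r)}\le2k(z)$, and so
$\|J(\cdot,z)\|_{L^2(\mathrm{d}r)}\le5k(z)$. By \eqref{pt},
\begin{equation}\label{k}
\begin{aligned}
\|k\|_{L^2(\RR)}^2&=\frac1{2\pi}\int|\partial_r\Gamma|\,|r\partial_r\Gamma|\dd x
\le C\|\nabla_h\Gamma\|\|\nabla_h\omega\|,\\
\|k\|_{L^\infty(\RR)}^2&\le\frac1{\pi}\int|\partial_r\Gamma|\,
|r\partial_r\partial_z\Gamma|\dd x
\le C\|\nabla_h\Gamma\|\|\nabla_h\partial_z\omega\| .
\end{aligned}
\end{equation}
From $-\Delta u_z=J$ we obtain
\[
|\nabla u_z(x)|\le\frac1{4\pi}\int_{\RR^3}\frac{|J(y)|}{|x-y|^2}\dd y .
\]
Let $x$ and $y$ have cylindrical coordinates $(r,0,z)$ and $(r',\theta,z+s)$.
The function $|x-y|^{-2}$ is square integrable on $\{|s|\ge1\}$, so this region
contributes at most $C\|J\|\le C\|\nabla_h\omega\|$. For $|s|<1$ we integrate
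first in the angle:
\[
\int_0^{2\pi}\frac{r'\dd\theta}{|x-y|^2}
=\frac{2\pi r'}{\sqrt{(r+r')^2+s^2}\,\sqrt{(r-r')^2+s^2}}
\le\frac{2\pi}{\sqrt{(r-r')^2+s^2}} .
\]
The norm of the last expression in $L^2(\mathrm{d}r')$ is at most $C|s|^{-1/2}$.
Therefore
\[
|\nabla u_z(x)|\le C\|\nabla_h\omega\|+C\int_{-1}^1\frac{k(z+s)}{|s|^{1/2}}\dd s .
\]
Splitting the last integral at $|s|=e^{-\lambda}$ bounds it by
$4e^{-\lambda/2}\|k\|_{L^\infty}+\sqrt{2\lambda}\,\|k\|_{L^2}$. Now \eqref{c}
follows from \eqref{k}.
\end{proof}

\subsection{The density near the axis}

Now let $u$ depend smoothly on time, and set
$L(t):=\int_0^t\|f(\tau)\|_\infty\dd\tau$.

\begin{proposition}\label{prop:rho}
Let $\rho$ solve $\partial_t\rho+u\cdot\nabla\rho=0$, where $\rho_0\in H^\infty$
vanishes for $r<r_0$. Then $\rho(t)$ vanishes for $r<r_0e^{-L(t)}$, and
\[
\Big\|\frac{\rho(t)}{r}\Big\|\le\frac{\|\rho_0\|}{r_0}
+\|\rho_0\|_\infty\int_0^t\Big(\sqrt{2\pi L(\tau)}\,N(\tau)
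+\frac{\|f(\tau)\|}{r_0}\Big)\dd\tau .
\]
\end{proposition}

\begin{proof}
Along a trajectory of $u$, the density is constant and $\dot r=fr$. This proves
the first claim. The function $\sigma=\rho/r$ solves
$(\partial_t+u\cdot\nabla)\sigma=-f\sigma$, so that
$\|\sigma(t)\|\le\|\sigma(0)\|+\int_0^t\|f\sigma\|\dd\tau$. Separating the
regions $r<r_0$ and $r\ge r_0$, we find
\[
\|f\sigma\|^2\le\|\rho_0\|_\infty^2\Big(2\pi N^2\int_{r_0e^{-L}}^{r_0}
\frac{\mathrm{d}r}{r}+\frac{\|f\|^2}{r_0^2}\Big)
=\|\rho_0\|_\infty^2\Big(2\pi LN^2+\frac{\|f\|^2}{r_0^2}\Big).\qedhere
\]
\end{proof}

\section{A priori estimates}\label{sec3}

In this section $(u,\rho)$ is the smooth solution on $[0,T^*)$ given by Lemma
\ref{lem:local}, for axisymmetric data in $H^\infty$ such that
\begin{equation}\label{data}
\|u_0\|_{H^1}+\|\Gamma_0\|+\|\partial_z\omega_0\|+\|\rho_0\|_{H^1}
+\|\rho_0\|_\infty\le M,\qquad \rho_0=0\ \text{ for }r<r_0 .
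\end{equation}
We fix $T>0$ and consider only times in $[0,T]\cap[0,T^*)$. Constants now depend
on $M$, $r_0$ and $T$, and on nothing else. In particular they do not depend on
$p$ or $T^*$.

\subsection{Weak a priori estimates}

The density is transported by a flow that preserves volume, and
$\frac12\ddt\|u\|^2+\|\nabla_hu\|^2\le\|\rho\|\|u\|$. Hence
\begin{equation}\label{energy}
\|\rho(t)\|_p=\|\rho_0\|_p\le M\quad(2\le p\le\infty),\qquad
\|u(t)\|^2+\int_0^t\|\nabla_hu\|^2\dd\tau\le C .
\end{equation}

\begin{proposition}\label{prop:Gam}
We have $\|\Gamma(t)\|^2+\int_0^t\|\nabla_h\Gamma\|^2\dd\tau+L(t)\le C$.
\end{proposition}

\begin{proof}
Let $g,\varrho\in H^\infty$ be axisymmetric, with $\varrho=0$ near the axis.
Integration by parts in $r$ gives
\[
\int\frac2r\,g\,\partial_rg\dd x=-2\pi\int_\RR g(0,z)^2\dd z\le0,\qquad
-\int g\,\frac{\partial_r\varrho}{r}\dd x=\int\frac\varrho r\,\partial_rg\dd x .
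\]
Consequently
\begin{equation}\label{coer}
2\int g\Big(\Delta_hg+\frac2r\partial_rg-\frac{\partial_r\varrho}{r}\Big)\dd x
\le-\|\nabla_hg\|^2+\Big\|\frac\varrho r\Big\|^2 ,
\end{equation}
and \eqref{eq:Gam} yields
$\ddt\|\Gamma\|^2+\|\nabla_h\Gamma\|^2\le\|\rho/r\|^2$.

Fix $t$ and let $D:=\|\nabla_h\Gamma\|_{L^2(0,t;L^2)}$. By Lemma \ref{lem:f},
\eqref{pt}, \eqref{energy} and H\"older's inequality in time,
\[
L(t)\le CD^{3/4},\qquad\int_0^tN\dd\tau\le CD^{1/2},\qquad
\int_0^t\|f\|\dd\tau\le C .
\]
Proposition \ref{prop:rho} then gives $\|\rho(\tau)/r\|\le C(1+D^{7/8})$ for
$\tau\le t$. Therefore
\[
\|\Gamma(t)\|^2+D^2\le C(1+D^{7/4}).
\]
This bounds $D$, and with it $\|\Gamma(t)\|$ and $L(t)$.
\end{proof}

\begin{proposition}\label{prop:p}
For all $p\ge2$ and $s\le t$,
\begin{equation}\label{Lp}
\|\omega(t)\|_p^p+\int_s^tE_p\dd\tau\le C^p\big(\|\omega(s)\|_p^p+p^{p/2}\big).
\end{equation}
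In particular,
\begin{equation}\label{L2}
\|\omega(t)\|^2+\int_0^t\|\nabla_h\omega\|^2\dd\tau\le C .
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:scal} by $|\omega_\theta|^{p-2}\omega_\theta$ and integrate by
parts:
\begin{multline*}
\frac1p\ddt\|\omega\|_p^p
+\int|\omega|^{p-2}\big((p-1)|\partial_r\omega_\theta|^2+\Gamma^2\big)\dd x\\
=\int f|\omega|^p\dd x
+\int\rho\,|\omega|^{p-2}\big((p-1)\partial_r\omega_\theta+\Gamma\big)\dd x .
\end{multline*}
By Young's inequality, the last integral is at most half of the integral on the
left plus
\[
\frac p2\int\rho^2|\omega|^{p-2}\dd x\le(M\sqrt p)^2\|\omega\|_p^{p-2}
\le(M\sqrt p)^p+\|\omega\|_p^p .
\]
Thus
$\ddt\|\omega\|_p^p+E_p\le p(1+\|f\|_\infty)\|\omega\|_p^p+p(M\sqrt p)^p$.
Gronwall's lemma and the bound $L\le C$ give \eqref{Lp}. The case $p=2$, $s=0$
is \eqref{L2}.
\end{proof}

\subsection{Strong a priori estimates}

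Recall the quantities $Z$ and $H$ from \eqref{ZH}. We first bound $H$ in terms
of $Z$, and then $Z$ in terms of $H$.

\begin{proposition}\label{prop:H}
We have
$\|\partial_z\omega(t)\|+\|\nabla\rho(t)\|+H(t)\le C(1+Z(t))\,e^{C\sqrt t\,Z(t)}$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:vec} and the density equation gives
\begin{equation}\label{diff}
(\partial_t+u\cdot\nabla)\partial_z\omega-\Delta_h\partial_z\omega
=F+\curl(\partial_z\rho\,e_3),\qquad
(\partial_t+u\cdot\nabla)\partial_i\rho=-\partial_iu\cdot\nabla\rho ,
\end{equation}
where $F=-\partial_zu\cdot\nabla\omega+f\partial_z\omega
+\Gamma\,\partial_zu_r\,e_\theta$. By \eqref{pt},
\begin{equation}\label{F}
\|F\|\le C\|\nabla u\|_\infty\big(\|\nabla_h\omega\|+\|\partial_z\omega\|\big).
\end{equation}
Test the equations \eqref{diff} with $\partial_z\omega$ and $\partial_i\rho$
respectively, and use
\[
2\int\curl(\partial_z\rho\,e_3)\cdot\partial_z\omega\dd x
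\le\|\nabla_h\partial_z\omega\|^2+2\|\partial_z\rho\|^2 .
\]
For $Y:=(1+\|\partial_z\omega\|^2+\|\nabla\rho\|^2+H^2)^{1/2}$ we obtain
\[
Y'\le C(1+\|\nabla u\|_\infty)Y+C\|\nabla u\|_\infty\|\nabla_h\omega\| .
\]
Now $\int_0^t\|\nabla u\|_\infty\dd\tau\le\sqrt t\,Z(t)$, and
$\int_0^t\|\nabla u\|_\infty\|\nabla_h\omega\|\dd\tau\le CZ(t)$ by \eqref{L2}.
The claim follows from Gronwall's lemma.
\end{proof}

\begin{proposition}\label{prop:lip}
We have $Z(t)+H(t)+\|\partial_z\omega(t)\|+\|\nabla\rho(t)\|\le C$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:H} it suffices to bound $Z$. Let
$\Lambda(t):=\log(e+H(t))$. Integrate \eqref{c} over $(0,t)$ with
$\lambda=\Lambda(t)$. By Proposition \ref{prop:Gam} and \eqref{L2},
\begin{equation}\label{uz}
\int_0^t\|\nabla u_z\|_\infty^2\dd\tau
\le C\big(1+\Lambda(t)+e^{-\Lambda(t)}H(t)\big)\le C\Lambda(t).
\end{equation}

\emph{Step 1: short times.} Inequality \eqref{b} with $p=2$, together with
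\eqref{L2}, gives $\int_0^t\|\omega\|_\infty^2\dd\tau\le CH(t)$. By \eqref{a},
\eqref{uz} and Proposition \ref{prop:H}, there is a constant $C_0$ such that
\[
Z(t)^2\le C(1+H(t))\le C_0(1+Z(t))\,e^{C_0\sqrt t\,Z(t)} .
\]
Choose $Z_*>0$ with $Z_*^2>eC_0(1+Z_*)$, and put $t_0:=(C_0Z_*)^{-2}$. The
inequality above excludes $Z(t)=Z_*$ for $t\le t_0$. Since $Z$ is continuous and
$Z(0)=0$, we have $Z(t)<Z_*$ for $t\le t_0$.

\emph{Step 2: later times.} Let $t>t_0$. By Step 1 there is $s\in[0,t_0]$ with
$\|\nabla u(s)\|_\infty\le Z_*/\sqrt{t_0}$. Hence
$\|\omega(s)\|_p\le\|\omega(s)\|+\|\omega(s)\|_\infty\le C$ for all $p\ge2$, and
\eqref{Lp} gives $\int_s^tE_p\dd\tau\le(C\sqrt p)^p$. Integrating \eqref{b} over
$(s,t)$, we get
\[
\int_s^t\|\omega\|_\infty^{(p+2)/2}\dd\tau\le p^{3/2}(C\sqrt p)^{p/2}H(t).
\]
Since $(p+2)/2\ge2$, H\"older's inequality in time yields
\[
\|\omega\|_{L^2(s,t;L^\infty)}\le C\sqrt p\;H(t)^{2/(p+2)} .
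\]
With $p=2\Lambda(t)$ the right side is at most $C\sqrt{\Lambda(t)}$. We combine
this with \eqref{a} and \eqref{uz}, and then use Proposition \ref{prop:H}:
\[
Z(t)^2\le Z_*^2+C\log(e+H(t))\le C(1+Z(t)).
\]
Therefore $Z(t)\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec4}

Proposition \ref{prop:lip} and the continuation criterion of Lemma
\ref{lem:local} show that $T^*=\infty$ for the smooth solutions of Section
\ref{sec3}. The following stability estimate gives both the uniqueness in
Theorem \ref{thm} and the convergence of smooth approximations. As usual, the
pressure is eliminated by the Leray projector.

\begin{proposition}\label{prop:stab}
Let $(u,\rho)$ and $(\tilde u,\tilde\rho)$ be solutions of \eqref{HBS} in the
class \eqref{class}, and let
$\mathcal E:=\|u-\tilde u\|^2+\|\rho-\tilde\rho\|_{H^{-1}}^2$. Then, with an
absolute constant $C$,
\[
\mathcal E(t)\le\mathcal E(0)\exp\Big(C\int_0^t\big(1+\|\tilde\rho\|_\infty
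+\|\nabla u\|_\infty+\|\nabla\tilde u\|_\infty\big)\dd\tau\Big).
\]
\end{proposition}

\begin{proof}
Put $v=u-\tilde u$ and $\phi=(1-\Delta)^{-1}(\rho-\tilde\rho)$, so that
$\mathcal E=\|v\|^2+\|\phi\|_{H^1}^2$. Then
\begin{align*}
\partial_tv+u\cdot\nabla v-\Delta_hv+\nabla(\Pi-\tilde\Pi)
&=-v\cdot\nabla\tilde u+(\phi-\Delta\phi)e_3,\\
\partial_t(\phi-\Delta\phi)&=-\dv\big(u(\phi-\Delta\phi)+\tilde\rho v\big).
\end{align*}
Locally in time, $v\in L^\infty H^1$, $\partial_tv\in L^1H^{-1}$,
$\phi\in L^\infty H^2$ and $\partial_t\phi\in L^\infty H^1$. We may therefore
test these equations with $v$ and $\phi$:
\begin{align*}
\frac12\ddt\|v\|^2+\|\nabla_hv\|^2
&\le\|\nabla\tilde u\|_\infty\|v\|^2+\|\phi\|_{H^1}\|v_z\|_{H^1},\\
\frac12\ddt\|\phi\|_{H^1}^2
&=\sum_{i,j}\int\partial_ju_i\,\partial_i\phi\,\partial_j\phi\dd x
+\int\tilde\rho\,v\cdot\nabla\phi\dd x .
\end{align*}
Since $\dv v=0$, the vertical component satisfies
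$\|v_z\|_{H^1}\le\|v\|+C\|\nabla_hv\|$. Young's inequality and Gronwall's lemma
finish the proof.
\end{proof}

Uniqueness is now proved. Let $(u_0,\rho_0)$ be as in Theorem \ref{thm}, with
$\rho_0=0$ for $r<2r_0$.

\medskip\noindent\emph{Step 1: approximation of the data.}
Let $\eta_\varepsilon$ be a nonnegative radial mollifier supported in the ball
of radius $\varepsilon<r_0$, and set
\[
u_0^\varepsilon=e^{\varepsilon\Delta}u_0,\qquad
\rho_0^\varepsilon=\eta_\varepsilon*\rho_0 .
\]
These data are axisymmetric and belong to $H^\infty$, and
$\rho_0^\varepsilon=0$ for $r<r_0$. We claim that
$\Gamma_0^\varepsilon\to\Gamma_0$ in $L^2$ (compare \cite[Lemma 5.1]{AHK}).
Indeed, $\omega_0=(-x_2,x_1,0)\Gamma_0$ and
$e^{\varepsilon\Delta}(x_j\Gamma_0)=(x_j+2\varepsilon\partial_j)
e^{\varepsilon\Delta}\Gamma_0$, so
\[
\Gamma_0^\varepsilon=e^{\varepsilon\Delta}\Gamma_0
+\frac{2\varepsilon}{r}\partial_re^{\varepsilon\Delta}\Gamma_0 .
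\]
For axisymmetric $g$ one has $|\partial_rg/r|\le|\nabla_h^2g|$. The last term
thus has norm at most $2\varepsilon\|\nabla^2e^{\varepsilon\Delta}\Gamma_0\|$,
which is bounded and tends to $0$ by Plancherel's theorem and dominated
convergence. The other norms in \eqref{data} do not increase under convolution,
so \eqref{data} holds with $M$ independent of $\varepsilon$.

Let $(u^\varepsilon,\rho^\varepsilon)$ be the corresponding global smooth
solutions, and fix $T>0$. On $[0,T]$ they obey the estimates of Section
\ref{sec3} uniformly in $\varepsilon$. By Propositions \ref{prop:rho} and
\ref{prop:Gam}, all the $\rho^\varepsilon$ vanish on a fixed cylinder
$\{r<r_1\}$.

\medskip\noindent\emph{Step 2: passage to the limit.}
By Proposition \ref{prop:stab}, $(u^\varepsilon,\rho^\varepsilon)$ converges in
$C([0,T];L^2\times H^{-1})$ to some $(u,\rho)$. Using the uniform bounds and the
interpolation inequalities $\|g\|^2\le\|g\|_{H^{-1}}\|g\|_{H^1}$ and
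$\|g\|_\infty\le C\|g\|^{2/5}\|\nabla g\|_\infty^{3/5}$, we get
\begin{equation}\label{conv}
\rho^\varepsilon\to\rho\ \text{ in }C([0,T];L^2),\qquad
u^\varepsilon\to u\ \text{ in }L^2(0,T;L^\infty).
\end{equation}
Hence $(u,\rho)$ is an axisymmetric solution of \eqref{HBS}. It inherits the
bounds of Section \ref{sec3} by weak lower semicontinuity, and
$\|\rho(t)\|_\infty\le\|\rho_0\|_\infty$. Since $\|\nabla u\|=\|\omega\|$ and
$\|\nabla\nabla_hu\|=\|\nabla_h\omega\|$, this gives every assertion of the
theorem except the continuity in time of $\Gamma$, $\omega$, $\partial_z\omega$
and $\nabla\rho$ with values in $L^2$.

\medskip\noindent\emph{Step 3: continuity in time.}
Subtract the equations \eqref{eq:Gam} for two approximate solutions. By
\eqref{coer}, the difference $g=\Gamma^\varepsilon-\Gamma^{\varepsilon'}$
satisfies
\[
\ddt\|g\|^2\le r_1^{-2}\|\rho^\varepsilon-\rho^{\varepsilon'}\|^2
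+2\|u^\varepsilon-u^{\varepsilon'}\|_\infty\|\nabla\Gamma^{\varepsilon'}\|\|g\| .
\]
Here $\|g\|$ is bounded, and $\nabla\Gamma^{\varepsilon'}$ is bounded in
$L^2(0,T;L^2)$ because $|\partial_z\Gamma|\le|\nabla_h\partial_z\omega|$ by
\eqref{pt}. By \eqref{conv} and Step 1, $\Gamma^\varepsilon$ is Cauchy in
$C([0,T];L^2)$. Thus $\Gamma\in C([0,T];L^2)$.

Finally, $u\in L^2(0,T;W^{1,\infty})$, $\omega,\Gamma\in L^2(0,T;H^1)$ and
$\rho\in L^\infty(0,T;H^1)$. This is enough for \eqref{eq:vec} and \eqref{diff}
to hold in the sense of distributions, with the transport terms in divergence
form. The terms $f\omega$, $F$ and $\partial_iu\cdot\nabla\rho$ belong to
$L^1(0,T;L^2)$, by \eqref{pt} and \eqref{F}. The viscous and buoyancy terms are
horizontal derivatives of functions in $L^2(0,T;L^2)$. Lemma \ref{lem:cont}
therefore applies to each component of $\omega$, $\partial_z\omega$ and
$\nabla\rho$, and shows that they belong to $C([0,T];L^2)$. As $T$ is arbitrary,
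Theorem \ref{thm} is proved.\qed

\appendix
\section{Appendix}

We recall two standard facts. Neither uses axial symmetry, apart from the last
sentence of Lemma \ref{lem:local}.

\begin{lemma}\label{lem:local}
Let $u_0,\rho_0\in H^\infty$ with $\dv u_0=0$. Then \eqref{HBS} has a unique
maximal solution $(u,\rho)\in\bigcap_mC^1([0,T^*);H^m)$. If $T^*<\infty$, then
$\int_0^{T^*}\|\nabla u\|_\infty\dd t=\infty$. If the data are axisymmetric, so
is the solution.
\end{lemma}

\begin{proof}
This is the classical energy method for the Euler equations
\cite[Chapter 3]{MB}; the viscous term has a good sign and is discarded. For
$|\alpha|\le m$, Moser's inequality
\[
\|\partial^\alpha(u\cdot\nabla g)-u\cdot\nabla\partial^\alpha g\|
\le C_m\big(\|\nabla u\|_\infty\|g\|_{H^m}+\|u\|_{H^m}\|\nabla g\|_\infty\big)
\]
gives, for the system and for its Fourier truncations,
\[
\ddt\|(u,\rho)\|_{H^m}
\le C_m\big(1+\|\nabla u\|_\infty+\|\nabla\rho\|_\infty\big)\|(u,\rho)\|_{H^m}.
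\]
The truncated solutions are thus bounded in every $H^m$ on a time interval that
depends only on the $H^3$ norm of the data, and compactness gives a solution.
Uniqueness follows from the $L^2$ estimate for a difference. The continuation
criterion follows from the inequality above and from
$\|\nabla\rho(t)\|_\infty\le\|\nabla\rho_0\|_\infty
\exp\int_0^t\|\nabla u\|_\infty\dd\tau$. Finally, axial symmetry without swirl
means invariance under the rotations and reflections that fix the axis
pointwise. These act on solutions, so the symmetry persists by uniqueness.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $u\in L^1(0,T;W^{1,\infty})$ be divergence free, and let
$g\in L^\infty(0,T;L^2)$ solve
\[
\partial_tg+\dv(ug)=F+\nabla_h\cdot G,\qquad F\in L^1(0,T;L^2).
\]
Assume that either $G=0$, or $G,\nabla_hg\in L^2(0,T;L^2)$. Then
$g\in C([0,T];L^2)$.
\end{lemma}

\begin{proof}
We use the regularization argument of \cite{DL}. Let a subscript $\varepsilon$
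denote convolution with $\eta_\varepsilon$. Then
$g_\varepsilon\in W^{1,1}(0,T;L^2)$ and
\[
(\partial_t+u\cdot\nabla)g_\varepsilon
=F_\varepsilon+R_\varepsilon+\nabla_h\cdot G_\varepsilon,\qquad
R_\varepsilon(x)=\int(u(x)-u(y))\cdot\nabla\eta_\varepsilon(x-y)\,g(y)\dd y .
\]
At a fixed time, $\|R_\varepsilon\|\le C\|\nabla u\|_\infty\|g\|$. If
$g\in H^1$, then
$R_\varepsilon=u\cdot\nabla g_\varepsilon-(u\cdot\nabla g)_\varepsilon\to0$ in
$L^2$, and by density the same limit holds for $g\in L^2$. So
$R_\varepsilon\to0$ in $L^1(0,T;L^2)$ by dominated convergence. For
$d=g_\varepsilon-g_{\varepsilon'}$ we have
\[
\frac12\ddt\|d\|^2
=\int(F_\varepsilon-F_{\varepsilon'}+R_\varepsilon-R_{\varepsilon'})\,d\dd x
-\int(G_\varepsilon-G_{\varepsilon'})\cdot\nabla_hd\dd x .
\]
As $\varepsilon,\varepsilon'\to0$, both the right side and $\|d\|^2$ tend to $0$
in $L^1(0,T)$. Hence $\|d\|^2\to0$ in $W^{1,1}(0,T)$, and so uniformly. Thus
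$g_\varepsilon$ is Cauchy in $C([0,T];L^2)$.
\end{proof}

\end{document}
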